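\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
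\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{The trace formula for coverings of connected reductive groups.\\
A short proof of the fine spectral expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the fine spectral expansion of the trace formula, a theorem of Arthur for linear groups and of W.-W.~Li for their coverings. Starting from the spectral decomposition and the coarse trace formula, we use two differential equations satisfied by the truncation operator, and the wave equation of the Casimir operator. Neither the Paley--Wiener theorem nor the normalization of local intertwining operators is needed, and the inner product formula for truncated Eisenstein series is proved along the way.
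\end{abstract}

\begin{flushleft}
\small MSC classification: \textbf{11F72}, 11F70.
\end{flushleft}

\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over a number field $F$ with adele ring $\A$, and let
$$ 1\to\mu_m\to\tilde G\to G(\A)\to 1 $$
be an adelic covering in the sense of \cite{Li1}. The spectral side of the coarse trace formula for $\tilde G$ is a sum of distributions $J_\chi$ indexed by the cuspidal data $\chi$. Each $J_\chi(f)$ is the value at a canonical point $T_0$ of a polynomial $J^T_\chi(f)$, which is expressed by truncated Eisenstein series when $T$ is very regular. The fine spectral expansion removes the truncation. For $\tilde K$-finite $f\in C_c^\infty(\tilde G^1)$ it is the absolutely convergent formula of Theorem~\ref{thm:main}:
\begin{multline}\label{eq:main}
J_\chi(f)=\sum_{M\in\cL(M_0)}\ \sum_{\pi\in\Pi_{\mathrm{unit}}(\tilde M^1)}\ \sum_{L\in\cL(M)}\ \sum_{s\in W^L(M)_{\mathrm{reg}}}\frac{|W_0^M|}{|W_0^G|}\,|\det(s-1|\fa_M^L)|^{-1}\\
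\cdot\int_{i(\fa_L^G)^*}\tr\bigl(\cM_L(P,\lambda)\,M_{P|P}(s,\lambda)\,\cI_P(\lambda,f)_{\chi,\pi}\bigr)\dd\lambda ,
\end{multline}
in which the trace does not depend on $P\in\cP(M)$. It is due to Arthur \cite{Eis1,Eis2} for $m=1$, and to Li \cite[Th\'eor\`eme 6.9, Corollaire 6.10]{Li3} in general.

Arthur and Li write $M_{P|P}(s,0)$ for the middle operator, having identified it with $M_{P|P}(s,\lambda)$ during the proof. The two are equal when $P$ is contained in a member of $\cP(L)$, and $P$ can always be chosen in this way. For other $P$ they can differ (Remark~\ref{rem:s}), so we keep the argument $\lambda$.

The proof of Arthur and Li, whose plan is also that of \cite{LW}, needs four substantial results beyond the spectral decomposition and the coarse formula. We assume none of them. Here they are, with what takes their place.
\begin{enumerate}
\item \emph{The asymptotic inner product formula.} Arthur \cite{IP} proves it by a calculus of residues, and \cite{Li3} states it for coverings without a full proof. Lapid \cite{La} derived it from the formula for constant terms and the criterion for square integrability; see also \cite{LO}. We follow him in relying on these two facts and on exponential polynomials. Regularized integrals and the combinatorics of cones are replaced by a differential equation coming from the centre of the enveloping algebra (Lemma~\ref{lem:centre}). The outcome is an exact linear recurrence.
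\item \emph{The two quantitative refinements of the coarse formula} in \cite[Appendix]{Eis1}. The growth estimate in $T$ now follows from the recurrence. The range of $T$ in which the truncated trace is a polynomial is found from a system of second order equations involving only maximal parabolic subgroups.
\item \emph{The multiplier theorem} \cite{PW}, followed by the separation of real exponents in \cite[\S5]{Eis1}. We use only functions of the Casimir operator. Its eigenvalues are real, so there is nothing to separate. Supports are controlled by finite propagation speed, as in Cheeger--Gromov--Taylor \cite{CGT}.
\item \emph{The normalization of local intertwining operators}, carried out for coverings in \cite{Li2}. We work with the global operators only. Euler's identity bounds $\cM_L(P,\lambda)$ by first derivatives of rank one operators. This bound is a weak form of a formula of Finis and Lapid \cite{FL}, used for the same purpose in \cite{FLM}; we prove it directly.
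\end{enumerate}
Three ideas are kept from Arthur: inserting a spectral cutoff, computing with a polytope in \S\ref{sec:explicit}, and using a difference operator in rank one. We know of no earlier source for Lemma~\ref{lem:centre}, or for the use of the wave equation in this problem.

\paragraph{Organization of this article}
In \S\ref{sec:prelim} we state the results taken from the literature. The inner product formula is proved in \S\ref{sec:ip}. In \S\ref{sec:asymp} we insert the cutoff and show how to recover $J_\chi(f)$. The expression with the cutoff is evaluated in \S\ref{sec:explicit}. In \S\ref{sec:conv} we prove absolute convergence and remove the cutoff.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation}
We use Arthur's notation for Levi subgroups, parabolic subgroups and roots, as in \cite{Li1,Li3}. A minimal parabolic subgroup $P_0$ with Levi subgroup $M_0$ is fixed, as is a maximal compact subgroup $\tilde K$ in good position. The group $G(F)$ and the adelic unipotent subgroups are regarded as subgroups of $\tilde G$. Inverse images of Levi subgroups are again adelic coverings, so everything said about $\tilde G$ applies to them.

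We identify $\tilde G^1$ with $\tilde G/A_{G,\infty}$ and \emph{write $\fa_M$ for $\fa_M^G$ from now on}. The spaces $\fa_M^L$ carry Euclidean measures, and the spaces $i(\fa_M^L)^*$ the dual measures. A subscript or superscript $Q$ on a vector denotes its component in $\fa_Q$ or $\fa_0^Q$. Put
$$ d(T)=\min_{\alpha\in\Delta_0}\ang{\alpha,T},\qquad
\theta_Q^R(\Lambda)=\vol\bigl(\fa_Q^R/\Z(\Delta_Q^R)^\vee\bigr)^{-1}\prod_{\alpha\in\Delta_Q^R}\ang{\Lambda,\alpha^\vee}. $$
A superscript $G$ is usually omitted. The point $T_0$ is defined by $H_0(\hat w^{-1})=T_0-w^{-1}T_0$, where $H_0=H_{P_0}$ and $\hat w\in G(F)$ represents $w\in W_0^G$. The letter $C$ stands for a constant that may change from line to line.

For standard $P=MU$ let $X_P=U(\A)M(F)\backslash\tilde G^1$, and put $X=X_G$. The measure on $X_P$ is the integral over $\fa_P$ of measures on the slices $X_P^T=\{x:H_P(x)=T_P\}$. We write $\varphi_P$ for the constant term of $\varphi$, and $\Theta_P^Q\psi(x)=\sum_{\delta\in P(F)\backslash Q(F)}\psi(\delta x)$. Exponents of automorphic forms on $X_P$ are normalized by $\rho_P$.

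For standard $P,Q$, let ${}_QW_P$ consist of the $w\in W_0^G$ such that $w\Delta_0^P$ and $w^{-1}\Delta_0^Q$ are positive. Let $P_w\subset P$ and $Q_w\subset Q$ be the standard parabolic subgroups with Levi subgroups $M_P\cap w^{-1}M_Qw$ and $M_Q\cap wM_Pw^{-1}$. When $\Theta_P|\psi|$ is locally bounded, the Bruhat decomposition gives
\begin{equation}\label{eq:bruhat}
(\Theta_P\psi)_Q=\sum_{w\in{}_QW_P}\Theta_{Q_w}^Q\cN_w\psi,\qquad
\cN_w\psi(x)=\int_{(U_Q\cap wU_{P_w}w^{-1})(\A)\backslash U_Q(\A)}\psi_{P_w}(\hat w^{-1}ux)\dd u .
\end{equation}
This is the computation of \cite[II.1.7]{MW}, before cuspidality is used to discard the terms with $P_w\ne P$.

\paragraph{Spectral decomposition}
The spaces $\cA^2(P)$, the induced representations $\cI_P(\lambda)$ and the intertwining operators $M_{Q|P}(w,\lambda)$ are normalized as in \cite{Li3}. Thus $E(\phi,\lambda)=\Theta_P(e^{\ang{\lambda,H_P}}\phi)$. We put $M_{Q|P}(\lambda)=M_{Q|P}(1,\lambda)$.

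Fix $\chi$ and a finite set of $\tilde K$-types. Let $V_P$ be the part of $\cA^2(P)_\chi$ with these types. Let $\cH$ be the space of $f\in C_c^\infty(\tilde G^1)$ fixed on both sides by the corresponding idempotent. Every $\tilde K$-finite test function lies in such a space. \emph{All operator norms and traces are taken on the spaces $V_P$.} The following facts are part of Langlands' theory, which \cite{MW} develops for coverings.
\begin{enumerate}
\item[(S1)] The space $V_P$ is finite dimensional, and is the sum of its $\pi$-isotypic parts. If $R\subsetneq P$ are standard and $\phi\in V_P$, the real part of each exponent of $\phi_R$ is a combination of $\Delta_R^P$ with strictly negative coefficients \cite[V.3, VI.1, I.4.11]{MW}.
\item[(S2)] The series $E(\phi,\lambda)$ and the operators $M_{Q|P}(w,\lambda):V_P\to V_Q$ are meromorphic in $\lambda$ and regular on $i\fa_M^*$, where the operators are unitary. They satisfy $M_{R|P}(w'w,\lambda)=M_{R|Q}(w',w\lambda)M_{Q|P}(w,\lambda)$ \cite[VI.2]{MW}.
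\item[(S3)] The map $\Phi\mapsto\int_{i\fa_M^*}E(\Phi(\lambda),\lambda)\dd\lambda$, from $C_c(i\fa_M^*,V_P)$ to $L^2(X)$, is bounded for the $L^2$ norms \cite[VI.2]{MW}.
\item[(S4)] A pseudo-Eisenstein series of class $\chi'$ on $X_Q$ is a function $\Theta_R^Q(b(H_R)\phi)$, with $b\in C_c^\infty(\fa_R)$ and $\phi\in\cA^2(R)_{\chi'}$ cuspidal. These functions decrease rapidly, and their closed spans $L^2(X_Q)_{\chi'}$ are mutually orthogonal. A continuous function of moderate growth orthogonal to all pseudo-Eisenstein series is zero \cite[I.3.4, II.1, II.2.4]{MW}.
\end{enumerate}
Two further properties can be read off the defining integrals. First, if $P,Q\subset R$ and $w\in W_0^{M_R}$, then $M_{Q|P}(w,\lambda)$ is induced from the corresponding operator for $\tilde M_R$. In particular it is unchanged when $\lambda$ is translated by $\fa_{R,\C}^*$. Second,
\begin{equation}\label{eq:T0}
M_{wQ|Q}(w,\lambda)=e^{\ang{\lambda,T_0-w^{-1}T_0}}M_{wQ|Q}(w,0).
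\end{equation}

The operators $\cM_Q(P,\lambda,\Lambda)=M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)$, for $Q\in\cP(M)$, form a $(G,M)$-family in $\Lambda\in i\fa_M^*$. Recall that for any such family $(c_Q)$ the sum $\sum_Qc_Q\theta_Q^{-1}$ is smooth, also in any auxiliary parameters, and that restriction to $i\fa_L^*$ gives a $(G,L)$-family \cite[\S6]{Inv}. By definition,
$$ \cM_L(P,\lambda)=\lim_{\Lambda\to0}\sum_{S\in\cP(L)}\cM_S(P,\lambda,\Lambda)\,\theta_S(\Lambda)^{-1}. $$

\paragraph{Truncation and the coarse formula}
The truncation operators are
$$ \Lambda^{T,Q}\varphi=\sum_{P_0\subset P\subset Q}(-1)^{\dim\fa_P^Q}\,\Theta_P^Q\bigl(\hat\tau_P^Q(H_P-T)\,\varphi_P\bigr),\qquad \Lambda^T=\Lambda^{T,G}. $$
The parameter $T$ always lies in $\cT=\{T:d(T)>d_0\}$, where $d_0$ is large and depends only on the group. We use the following properties \cite[\S1]{Ar80}, \cite[I.2.13]{MW}. Applied to $\tilde M_Q$, they give the same properties of $\Lambda^{T,Q}$ on $X_Q^T$.
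\begin{enumerate}
\item[(T1)] For a fixed level and rate of growth, $\Lambda^T$ maps functions of uniform moderate growth continuously to rapidly decreasing functions, locally uniformly in $T$. In particular $\Lambda^TE(\phi,\lambda)$ is meromorphic with values in $L^2(X)$, and regular on $i\fa_M^*$.
\item[(T2)] The operator $\Lambda^T$ is idempotent and self-adjoint. On $L^2(X)$ it is an orthogonal projection, which tends strongly to $1$ as $d(T)\to\infty$.
\item[(T3)] If $(\Lambda^T\varphi)_P(x)\neq0$, then $\ang{\varpi,H_P(x)-T}\le0$ for all $\varpi\in\hat\Delta_P$.
\end{enumerate}
For standard $P=MU$, define an operator on $V_P$, meromorphic in $(\lambda,\lambda')$, by
$$ (\Omega^T(\lambda,\lambda')\phi'\,|\,\phi)=(\Lambda^TE(\phi',\lambda')\,|\,\Lambda^TE(\phi,-\bar\lambda)). $$
For $\lambda\in i\fa_M^*$ the operator $\Omega^T(\lambda)=\Omega^T(\lambda,\lambda)$ is positive. We abbreviate
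$$ \int^{\oplus}=\sum_{P=MU\supset P_0}|\cP(M)|^{-1}\int_{i\fa_M^*},\qquad
j^T(f)=\int^{\oplus}\tr\bigl(\Omega^T(\lambda)\cI_P(\lambda,f)\bigr)\dd\lambda\quad(f\in\cH). $$
From the coarse trace formula (\cite{Ar78,Ar80}, and \cite[\S6.1]{Li1} for coverings) we take two statements. The restriction to genuine representations in \cite{Li1} is removed by decomposing under the characters of $\mu_m$.
\begin{enumerate}
\item[(C1)] The kernel $K_{Q,\chi}$ of the right convolution operator $R(f)$ on $L^2(X_Q)_\chi$ is continuous and of moderate growth. With $\phi$ running over an orthonormal basis of $V_P$,
$$ K_{G,\chi}(x,y)=\int^{\oplus}\sum_\phi E(x,\cI_P(\lambda,f)\phi,\lambda)\,\overline{E(y,\phi,\lambda)}\dd\lambda , $$
and the integral of the absolute value is locally bounded in $(x,y)$.
\item[(C2)] The polynomial $J^T_\chi(f)$ equals $j^T(f)$ once $d(T)$ exceeds some constant depending on $f$. By definition, $J_\chi(f)=J_\chi^{T_0}(f)$.
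\end{enumerate}

\section{Inner products of truncated Eisenstein series}\label{sec:ip}
\paragraph{Two differential equations}
Let $\varphi,\psi$ be automorphic forms on $X$. For standard $Q$ put
$$ I_Q(T)=\int_{X_Q^T}\Lambda^{T,Q}\varphi\cdot\overline{\psi_Q}=\int_{X_Q^T}\Lambda^{T,Q}\varphi\cdot\overline{\Lambda^{T,Q}\psi},\qquad I=I_G . $$
These functions are continuous on $\cT$, by (T1) and dominated convergence. Put
$$ \theta_Q(\partial)=\vol(\fa_Q/\Z\Delta_Q^\vee)^{-1}\prod_{\alpha\in\Delta_0\setminus\Delta_0^Q}\partial_{\alpha^\vee}. $$
The first equation is the infinitesimal form of Arthur's formula for varying $T$ \cite[\S2]{Inv}.

\begin{lemma}\label{lem:der}
We have $\theta_Q(\partial)I=I_Q$ as distributions on $\cT$.
\end{lemma}
\begin{proof}
The function $\hat\tau_P(H-T)$ is the product of the Heaviside functions of the coordinates $\ang{\varpi_\alpha,H-T}$, for $\alpha\notin\Delta_0^P$. So $\theta_Q(\partial)$ kills it unless $P\subset Q$. In that case the result is $(-1)^{\dim\fa_Q}\delta(H_Q-T_Q)\,\hat\tau_P^Q(H-T)$, where $\delta$ is the Dirac mass of $\fa_Q$. Hence, for $\beta\in C_c^\infty(\cT)$,
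$$ \int(\theta_Q(-\partial)\beta)(T)\,\Lambda^T\varphi\dd T=\Theta_Qg,\qquad
g(x)=\int_{\{T\,:\,T_Q=H_Q(x)\}}\beta(T)\,\Lambda^{T,Q}\varphi(x)\dd T . $$
Integrate against $\bar\psi$ and unfold, as (T1) permits.
\end{proof}

Let $\fg$ be the complexified Lie algebra of the archimedean part of $\tilde G^1$. Let $\fh$ be a Cartan subalgebra contained in the Lie algebra of $M_0$, with Weyl group $W$. The differential of $H_0$ embeds $\fa_{0,\C}^*$ in $\fh^*$. We identify the centre $Z(\fg)$ of the enveloping algebra with $\C[\fh^*]^W$. An \emph{exponential polynomial} is a finite sum $\sum_\eta p_\eta(T)e^{\ang{\eta,T}}$ with polynomial coefficients; its term of index $\eta$ is its \emph{$\eta$-part}.

\begin{lemma}\label{lem:centre}
Suppose that $\varphi$ and $\bar\psi$ have infinitesimal characters $\nu$ and $\nu'$. For every $Y\in\fh$, with image $Y_0\in\fa_{0,\C}$,
$$ \prod_{w,w'\in W}\bigl(\partial_{Y_0}-\ang{w\nu+w'\nu',Y}\bigr)\,I=0 . $$
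Hence $I$ is an exponential polynomial with exponents in $W\nu+W\nu'$ and coefficients of degree less than $|W|^2$.
\end{lemma}
\begin{proof}
For $\nu_1,\nu_2\in\fh^*$ and $\eta\in\fa_{0,\C}^*$, write
$$ \Phi(\nu_1,\nu_2,\eta)=\prod_{w,w'\in W}\ang{\eta+w\nu_2-w'\nu_1,Y}=\sum_ja_j(\nu_1)\,b_j(\nu_2)\,c_j(\eta), $$
with $a_j,b_j\in Z(\fg)$ and polynomials $c_j$. The factor $w=w'=1$ shows that $\Phi(\nu_2+\eta,\nu_2,\eta)=0$.

On functions on $X_P$, the algebra $Z(\fg)$ acts through its inclusion in $Z(\mathfrak m_P)$. For $\eta\in\fa_{P,\C}^*$, conjugation by $e^{\ang{\eta,H_P}}$ acts on $Z(\mathfrak m_P)$ as translation by $\eta$. Therefore the operator identity
\begin{equation}\label{eq:op}
\sum_ja_j\circ(c_j(\partial)u)(H_P)\circ b_j=0
\end{equation}
holds on $X_P$ for $u=e^{\ang{\eta,\cdot}}$. At a given point it involves only a finite jet of $u$, and the jets of exponentials span all jets. So it holds for every smooth $u$ on $\fa_P$.

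For $\beta\in C_c^\infty(\cT)$ put $\Lambda^\beta=\int\beta(T)\Lambda^T\dd T$. It is given by the same locally finite sum as $\Lambda^T$, with the smooth function $u=\hat\tau_P*\beta$ in place of $\hat\tau_P(\cdot-T)$. Constant terms and the maps $\Theta_P$ commute with $Z(\fg)$. Thus \eqref{eq:op} yields
$$ \sum_ja_j\,\Lambda^{c_j(\partial)\beta}\,b_j\varphi=0 . $$
Integrate this against $\bar\psi$, and move each $a_j$ onto $\bar\psi$, where its transpose acts by $a_j(-\nu')$. To justify this, first multiply $\bar\psi$ by compactly supported cutoffs that exhaust $X$ and have uniformly bounded invariant derivatives. Then pass to the limit, using the rapid decrease of $\Lambda^{c_j(\partial)\beta}\varphi$. We obtain $\int I\cdot\Phi(-\nu',\nu,\partial)\beta=0$, which is the stated equation.

A distribution on a convex open set that satisfies a monic constant coefficient equation in every direction is an exponential polynomial. Each of its exponents $\eta$ satisfies $\prod\ang{\eta-w\nu-w'\nu',Y}=0$ for all $Y$, so one factor vanishes identically. The order of the equations bounds the degrees.
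\end{proof}

\paragraph{The inner product formula}
Fix $\xi\in\fa_0$ so regular that $T_n=T_0+n\xi$ lies in $\cT$ for all $n\ge1$, and let $\sigma$ be the shift $(a_n)\mapsto(a_{n+1})$ on sequences. For standard $P=MU$, define an operator on $V_P$ by
\begin{equation}\label{eq:omega}
\omega^T(\lambda,\lambda')=\sum_{Q\supset P_0}\ \sum_{w,w'\in W(\fa_M,\fa_Q)}M_{Q|P}(w,\lambda)^{-1}M_{Q|P}(w',\lambda')\,\frac{e^{\ang{w'\lambda'-w\lambda,T}}}{\theta_Q(w'\lambda'-w\lambda)} .
\end{equation}
The groups $Q'=w^{-1}Qw$ run once through $\cP(M)$. Put $\xi_{Q'}=w^{-1}\xi_Q$, a point in the open chamber of $Q'$. Writing $w'=ws$ and using (S2) and \eqref{eq:T0}, we get
\begin{equation}\label{eq:omega2}
\omega^{T_n}(\lambda,\lambda')=\sum_{s\in W(M)}\biggl(\sum_{Q\in\cP(M)}\frac{e^{\ang{\Lambda,T_0+n\xi_Q}}\cM_Q(P,\lambda,\Lambda)}{\theta_Q(\Lambda)}\biggr)_{\Lambda=s\lambda'-\lambda}M_{P|P}(s,\lambda').
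\end{equation}
The numerators form a $(G,M)$-family, so this is smooth for imaginary $\lambda,\lambda'$. We put $\omega^{T_n}(\lambda)=\omega^{T_n}(\lambda,\lambda)$.

\begin{theorem}\label{thm:ip}
There are $r\in(0,1)$ and monic polynomials $q_{\lambda,\lambda'}$ of fixed degree, with all roots in the disc $|z|\le r$, such that for $\lambda,\lambda'\in i\fa_M^*$,
$$ q_{\lambda,\lambda'}(\sigma)\bigl(\Omega^{T_n}(\lambda,\lambda')-\omega^{T_n}(\lambda,\lambda')\bigr)_{n\ge1}=0 . $$
\end{theorem}
\begin{proof}
Let $\cE$ be the finite set of affine maps
$$ (\lambda,\lambda')\longmapsto\bigl(w'(\mu'+\lambda')+w(\bar\mu-\lambda)\bigr)_Q . $$
Here $Q$ is standard, $w,w'\in{}_QW_P$ satisfy $(P_w,P_{w'})\ne(P,P)$, and $\mu,\mu'$ are exponents of elements of $V_P$ along $P_w,P_{w'}$ respectively. The element $w$ sends each root of $\Delta_0^P\setminus\Delta_0^{P_w}$ to a root of $U_Q$, which is positive on $\xi_Q$; likewise for $w'$. By (S1), for each $\eta\in\cE$ the real part of $\ang{\eta(\lambda,\lambda'),\xi}$ is a negative constant when $\lambda,\lambda'$ are imaginary. We take
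$$ q_{\lambda,\lambda'}(z)=\prod_{\eta\in\cE}\bigl(z-e^{\ang{\eta(\lambda,\lambda'),\xi}}\bigr)^{|W|^2}. $$

The identity to be proved is meromorphic in $(\lambda,\lambda')$. We may therefore take $(\lambda,\lambda')$ generic in the region where $\varphi=E(\phi',\lambda')$ and $\psi=E(\phi,-\bar\lambda)$ converge absolutely. We may also take $\phi,\phi'\in V_P$ isotypic, so that Lemma~\ref{lem:centre} applies. It then suffices to show that $I(T)$ and $(\omega^T(\lambda,\lambda')\phi'|\phi)$ have the same $\eta$-part, for every $\eta\in\fa_{0,\C}^*$ that is not the value at $(\lambda,\lambda')$ of a member of $\cE$.

Given such an $\eta$, define $Q$ by $\Delta_0^Q=\{\alpha\in\Delta_0:\ang{\eta,\alpha^\vee}=0\}$. Then $\eta\in\fa_{Q,\C}^*$ and $\theta_Q(\eta)\neq0$. So $\theta_Q(\partial)$ is invertible on $\eta$-parts, and by Lemma~\ref{lem:der} we need only find the $\eta$-part of $I_Q$.

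Expand $\varphi_Q$ and $\psi_Q$ by \eqref{eq:bruhat}, with indices $w'$ and $w$. Consider a pair with $(P_w,P_{w'})\ne(P,P)$. As a function of $T_Q$, its contribution to $I_Q$ is an exponential polynomial whose exponents are values of members of $\cE$. So it does not affect the $\eta$-part. A pair with $P_w=P_{w'}=P$ contributes
$$ e^{\ang{w'\lambda'-w\lambda,T_Q}}\,h(T^Q), $$
where $h$ is a finite sum of truncated inner products of Eisenstein series on $\tilde M_Q^1$. By Lemma~\ref{lem:centre} for $\tilde M_Q$, the function $h$ is an exponential polynomial. We need its $0$-part.
\begin{itemize}
\item Suppose $\dim\fa_Q<\dim\fa_M$. Up to constants, the two infinitesimal characters in Lemma~\ref{lem:centre} are $(w'\lambda')^Q$ and $-(w\lambda)^Q$. These are nonzero linear functions of independent variables. For generic $(\lambda,\lambda')$ the lemma shows that $0$ is not an exponent of $h$.
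\item Suppose $\dim\fa_Q=\dim\fa_M$, that is, $w,w'\in W(\fa_M,\fa_Q)$. The forms on $\tilde M_Q^1$ are then square integrable. By (T2), $h$ tends to $(M_{Q|P}(w',\lambda')\phi'\,|\,M_{Q|P}(w,-\bar\lambda)\phi)$ along every ray in the open chamber. This constant is therefore its $0$-part.
\end{itemize}
Now $M_{Q|P}(w,-\bar\lambda)^*=M_{Q|P}(w,\lambda)^{-1}$ by (S2). After division by $\theta_Q(\eta)$, we have found exactly the terms of \eqref{eq:omega} with this $Q$ and with $w'\lambda'-w\lambda=\eta$. No other $Q$ gives the exponent $\eta$ in \eqref{eq:omega}, because the denominators there are generically nonzero.
\end{proof}

\begin{corollary}\label{cor:ip}
As $n\to\infty$, the difference $\Omega^{T_n}(\lambda)-\omega^{T_n}(\lambda)$ tends to $0$ locally uniformly on $i\fa_M^*$. Moreover, there are $C$ and $\ell$ independent of $n$ and $\lambda$ such that
$$ \|\Omega^{T_n}(\lambda)\|\le Cn^\ell\sum_{k=1}^{\ell}\|\Omega^{T_k}(\lambda)\| . $$
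\end{corollary}
\begin{proof}
If $\prod_{i=1}^\ell(\sigma-z_i)a=0$ with $|z_i|\le r$ and $0<r\le1$, then
$$ \|a_n\|\le C_{\ell,r}\,n^\ell r^n\max_{k\le\ell}\|a_k\| . $$
This follows by induction on $\ell$, since $a_n=z_\ell^{n-1}a_1+\sum_{k<n}z_\ell^{n-1-k}b_k$ for $b=(\sigma-z_\ell)a$. The first assertion results at once. For the second, note that $\omega^{T_n}(\lambda,\lambda')$ is killed by $\prod(\sigma-e^{\ang{w'\lambda'-w\lambda,\xi}})$, the product being over the terms of \eqref{eq:omega}. So $\Omega^{T_n}(\lambda)$ satisfies a recurrence of fixed order with roots in $|z|\le1$.
\end{proof}

\section{Asymptotics of the spectral side}\label{sec:asymp}
\paragraph{A majorization}
The next estimate is a variant of those in \cite[\S3]{Ar80}.

\begin{lemma}\label{lem:temp}
For some $k$, the integral $\int_{i\fa_M^*}\|\Omega^T(\lambda)\|(1+\|\lambda\|)^{-2k}\dd\lambda$ is locally bounded on $\cT$.
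\end{lemma}
\begin{proof}
Let $\phi\in V_P$ and $a\in C_c(i\fa_M^*)$, and put $E_a=\int a(\lambda)E(\phi,\lambda)\dd\lambda$. By (T1) and Sobolev's inequality, $\sup|\Lambda^TE_a|$ is bounded in terms of the $L^2$ norms of the derivatives of $E_a$ up to some order $k$. These derivatives are again wave packets, for a larger set of $\tilde K$-types. So (S3) gives
$$ \Bigl|\int a(\lambda)\,\Lambda^TE(x,\phi,\lambda)\dd\lambda\Bigr|\le C\,\bigl\|(1+\|\lambda\|)^ka\bigr\|_2\qquad(x\in X). $$
By duality, $\int|\Lambda^TE(x,\phi,\lambda)|^2(1+\|\lambda\|)^{-2k}\dd\lambda\le C^2$. Integrate over $X$, which has finite volume, and sum over an orthonormal basis of $V_P$.
\end{proof}

Let $\mathcal C\in Z(\fg)$ be the Casimir element of an invariant form that is negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$, for the Cartan decomposition attached to $\tilde K$. On each isotypic part of $V_P$, the operator $\cI_P(\lambda,\mathcal C)$ is a real scalar for $\lambda\in i\fa_M^*$. It is a quadratic polynomial in $\lambda$ with negative definite leading term. Choose $c$ so large that $c-\cI_P(\lambda,\mathcal C)\ge1$ on every $V_P$, and put
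$$ \kappa(\lambda)=\bigl(c-\cI_P(\lambda,\mathcal C)\bigr)^{1/2}. $$
This operator is smooth in $\lambda$, and its eigenvalues are comparable to $1+\|\lambda\|$. Applying powers of $c-\mathcal C$ to $f\in\cH$ shows that $\|\cI_P(\lambda,f)\|$ decreases rapidly. By Lemma~\ref{lem:temp}, $j^T(f)$ converges absolutely and is continuous on $\cT$.

\paragraph{Polynomials}
We need to know how the constant in (C2) depends on $f$. Put
$$ N(f)=1+\sup\bigl\{\|H_0(xg)-H_0(x)\|:\ x\in\tilde G^1,\ g\in\supp f\bigr\}, $$
which is finite because $x$ may be taken in $\tilde K$. We begin with a support argument of the kind used in \cite[\S2]{Ar80}.

\begin{lemma}\label{lem:support}
There is a constant $C$ with the following property. Let $Q$ be a standard maximal parabolic subgroup, let $N\ge1$, and let $d(T)>CN$. If $\psi$ is a bounded continuous function on $X_Q$ supported where $\|H_Q-T_Q\|\le N$, then
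$$ \Lambda^{T,Q}\Theta_Q\psi=\Lambda^{T,Q}\psi $$
on $X_Q^T$, outside a null set independent of $\psi$.
\end{lemma}
\begin{proof}
By \eqref{eq:bruhat}, the continuous function $(\Theta_Q\psi)_Q-\psi$ is the sum of the $\Theta_{Q_w}^Q\cN_w\psi$ over $w\ne1$. Let $\varpi$ be the fundamental weight of $Q$. We use the standard inequality
$$ \ang{\varpi,H_0(\hat w^{-1}y)}\le\ang{w\varpi,H_0(y)}+O(1)\qquad(y\in\tilde G^1). $$
If $x\in X_Q^T$ and $\cN_w\psi(x)\neq0$, it gives
$$ \ang{w\varpi,H_0(x)-T}\ge\ang{\varpi-w\varpi,T}-O(N)>0 $$
for $C$ large, because $\varpi-w\varpi$ is a nonzero combination of simple roots with nonnegative coefficients.

Now $H_0(x)-T$ lies in $\fa_0^Q$. On that space $w\varpi$ is a nonnegative combination of $\hat\Delta_{Q_w}^Q$, since $w\varpi\in\fa_{Q_w}^*$ and $w^{-1}\Delta_0^Q$ is positive. By (T3), $(\Lambda^{T,Q}\psi')_{Q_w}(x)=0$ for every $\psi'\in C_c^\infty(X_Q)$. Unfolding shows that $\Theta_{Q_w}^Q\cN_w\psi$ is orthogonal to $\Lambda^{T,Q}\psi'$ on $X_Q^T$. The integrals converge absolutely, as $\Theta_Q|\psi|$ has moderate growth.

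By (T2) the asserted equality holds almost everywhere. Both sides are continuous off the closed null set where the characteristic functions defining $\Lambda^{T,Q}$ jump, so it holds off that set.
\end{proof}

\begin{proposition}\label{prop:poly}
There is a constant $C$ such that $j^T(f)=J_\chi^T(f)$ whenever $f\in\cH$ and $d(T)>CN(f)$.
\end{proposition}
\begin{proof}
By (C2), it suffices to show that $j^T(f)$ is a polynomial in this convex region. Let $Q$ be the maximal parabolic subgroup attached to $\alpha\in\Delta_0$. Lemma~\ref{lem:der} and (C1) give
\begin{equation}\label{eq:dj}
\theta_Q(\partial)\,j^T(f)=\int_{X_Q^T}\Lambda_1^{T,Q}\Lambda_2^{T,Q}K_{G,\chi}(x,x)\dd x ,
\end{equation}
where the subscripts indicate the variable being truncated. To justify the change in the order of integration, apply Lemma~\ref{lem:der} with $\varphi=\psi=E(\phi,\lambda)$, and then Lemma~\ref{lem:temp}. This shows that $|\Lambda^{T,Q}E(x,\phi,\lambda)|^2(1+\|\lambda\|)^{-2k}$ is integrable over $x\in X_Q^T$, over $\lambda$, and over $T$ in compact sets. The Cauchy--Schwarz inequality does the rest.

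We claim that $K_{G,\chi}$ may be replaced by $K_{Q,\chi}$ in \eqref{eq:dj}. Let $\psi_0$ be a pseudo-Eisenstein series on $X_Q$, of any class $\chi'$, supported where $\|H_Q-T_Q\|<1$. Then $\Theta_Q\psi_0$ is a pseudo-Eisenstein series of the same class on $X$. Put $\psi=R(f)\psi_0$ if $\chi'=\chi$, and $\psi=0$ otherwise. By (S4),
$$ \int_{X_Q}K_{Q,\chi}(x,y)\,\psi_0(y)\dd y=\psi(x),\qquad
\int_{X_Q}K_{G,\chi}(x,\cdot)_Q(y)\,\psi_0(y)\dd y=\Theta_Q\psi(x). $$
Lemma~\ref{lem:support} applies to $\psi$ with $N=N(f)$. So for almost every $x\in X_Q^T$, the two functions $\Lambda_1^{T,Q}K_{G,\chi}(x,\cdot)_Q$ and $\Lambda_1^{T,Q}K_{Q,\chi}(x,\cdot)$ have the same integral against every such $\psi_0$. Pseudo-Eisenstein series are stable under multiplication by smooth functions of $H_Q$, so (S4) shows that the two functions agree on $X_Q^T$. Applying $\Lambda_2^{T,Q}$ proves the claim.

For $a\in A_{M_Q,\infty}$ we have $K_{Q,\chi}(ax,ay)=\delta_Q(a)K_{Q,\chi}(x,y)$, while translation by $a$ multiplies the measure by $\delta_Q(a)^{-1}$. Also $\Lambda^{T,Q}$ depends only on $T^Q$. So the right side of \eqref{eq:dj} is invariant under translation of $T$ by $\fa_Q=\R\varpi_\alpha^\vee$. We have shown that
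$$ \partial_{\varpi_\alpha^\vee}\partial_{\alpha^\vee}\,j^T(f)=0\qquad(\alpha\in\Delta_0). $$
The symbols $\ang{\eta,\varpi_\alpha^\vee}\ang{\eta,\alpha^\vee}$ have no common zero $\eta\ne0$ in $\fa_{0,\C}^*$, because $\|\eta\|^2$ is a linear combination of the products $\ang{\eta,\varpi_\alpha^\vee}\overline{\ang{\eta,\alpha^\vee}}$. By the Nullstellensatz, all derivatives of $j^T(f)$ of some order vanish.
\end{proof}

\paragraph{Application of the wave equation}
Fix $f\in\cH$ from now on. For an even function $B\in C_c^\infty(\R)$, put $B^\epsilon(x)=B(\epsilon x)$ and
$$ j_n(B)=\int^{\oplus}\tr\bigl(\Omega^{T_n}(\lambda)\,\cI_P(\lambda,f)\,B(\kappa(\lambda))\bigr)\dd\lambda . $$
The integrand has compact support.

\begin{theorem}\label{thm:wave}
There is a polynomial $p_B$ such that $j_n(B)-p_B(n)\to0$ as $n\to\infty$. If $B(0)=1$, then
$$ J_\chi(f)=\lim_{\epsilon\to0}p_{B^\epsilon}(0). $$
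\end{theorem}
\begin{proof}
Consider the Cauchy problem
$$ \partial_t^2f_t=(\mathcal C-c)f_t,\qquad f_0=f,\qquad\partial_tf_t|_{t=0}=0 . $$
On functions of a given right $\tilde K$-type, $\mathcal C$ differs by a constant from the Laplacian of a left invariant, right $\tilde K$-invariant Riemannian metric on the archimedean group. So this is an ordinary wave equation, in which the finite adelic variable is a parameter. It has a unique smooth solution, supported within distance $|t|$ of $\supp f$ \cite{CGT}. By uniqueness, $f_t\in\cH$. Since $H_0$ has bounded left invariant derivatives, $N(f_t)\le C(1+|t|)$. Applying $\cI_P(\lambda)$ to the equation gives
$$ \cI_P(\lambda,f_t)=\cI_P(\lambda,f)\cos(t\kappa(\lambda)). $$

Put $u(n,t)=j^{T_n}(f_t)$ and $p(n,t)=J_\chi^{T_n}(f_t)$. The cosine has norm at most $1$. So Corollary~\ref{cor:ip} and Lemma~\ref{lem:temp} show that $u$ is continuous in $t$, and that
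$$ |u(n,t)|\le Cn^\ell\qquad(n\ge1,\ t\in\R). $$
By Proposition~\ref{prop:poly}, $u(n,t)=p(n,t)$ for $n\ge n_t=\lceil C(1+|t|)\rceil$. Thus the polynomial $p(\cdot,t)$ has degree at most $\ell$. Lagrange interpolation shows that it is continuous in $t$. With the nodes $n_t,2n_t,\dots,(\ell+1)n_t$, it also gives
$$ |p(n,t)|\le C(1+n+|t|)^\ell\qquad(n\ge0,\ t\in\R). $$

Write $B(x)=\int\beta(t)\cos(tx)\dd t$ with $\beta$ a Schwartz function. Then $j_n(B)=\int\beta(t)u(n,t)\dd t$. Put $p_B(n)=\int\beta(t)p(n,t)\dd t$. We have
$$ |j_n(B)-p_B(n)|\le C\int_{\{t\,:\,n_t>n\}}|\beta(t)|(1+|t|)^\ell\dd t\longrightarrow0 . $$
Finally $p_{B^\epsilon}(0)=\int\beta(t)p(0,\epsilon t)\dd t$, which tends to $B(0)J_\chi(f)$ by dominated convergence.
\end{proof}

\section{Explicit formula}\label{sec:explicit}
The computation in this section follows Arthur \cite[\S\S2--4]{Eis2}.

\begin{theorem}\label{thm:explicit}
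The number $p_B(0)$ equals
\begin{multline*}
\sum_{P=MU\supset P_0}|\cP(M)|^{-1}\sum_{L\in\cL(M)}\ \sum_{s\in W^L(M)_{\mathrm{reg}}}|\det(s-1|\fa_M^L)|^{-1}\\
\cdot\int_{i\fa_L^*}\tr\bigl(\cM_L(P,\lambda)\,M_{P|P}(s,\lambda)\,\cI_P(\lambda,f)\,B(\kappa(\lambda))\bigr)\dd\lambda .
\end{multline*}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:ip}, replacing $\Omega^{T_n}$ by $\omega^{T_n}$ changes $j_n(B)$ by $o(1)$. Fix $P$ and a term $s$ of \eqref{eq:omega2}. Let $L$ be the unique Levi subgroup with $s\in W^L(M)_{\mathrm{reg}}$; the fixed space of $s$ is $\fa_L$.

Let $\Pi\subset\fa_M$ be the convex hull of the points $\xi_Q$. Its faces are indexed by $S\in\cF(M)$. The face $\Pi_S$ is the hull of the $\xi_Q$ with $Q\subset S$, and is the set where any form in the open chamber of $S$ in $\fa_S^*$ attains its maximum. Apply the splitting formula \cite[Lemma 6.3, Corollary 6.4]{Inv} to the families $e^{n\ang{\Lambda,\xi_Q}}$ and $d_Q=e^{\ang{\Lambda,T_0}}\cM_Q(P,\lambda,\Lambda)$. It provides smooth functions $d'_S(\lambda,\Lambda)$, independent of $n$, such that
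\begin{equation}\label{eq:split}
\sum_{Q\in\cP(M)}\frac{e^{n\ang{\Lambda,\xi_Q}}d_Q}{\theta_Q(\Lambda)}=\sum_{S\in\cF(M)}d'_S(\lambda,\Lambda)\int_{n\Pi_S}e^{\ang{\Lambda,H}}\dd H,\qquad
\sum_{S\in\cP(L)}d'_S(\lambda,0)=\cM_L(P,\lambda).
\end{equation}
Use $\lambda_L\in i\fa_L^*$ and $\Lambda=(s-1)\lambda\in i(\fa_M^L)^*$ as coordinates on $i\fa_M^*$, and put
$$ g_S(\Lambda)=\int_{i\fa_L^*}\tr\bigl(d'_S(\lambda,\Lambda)\,M_{P|P}(s,\lambda)\,\cI_P(\lambda,f)\,B(\kappa(\lambda))\bigr)\dd\lambda_L . $$
This function is smooth with compact support, so $\hat g_S(H)=\int g_S(\Lambda)e^{\ang{\Lambda,H}}\dd\Lambda$ is a Schwartz function on $\fa_M^L$. The contribution of $(P,s)$ is $|\cP(M)|^{-1}|\det(s-1|\fa_M^L)|^{-1}$ times
\begin{equation}\label{eq:faces}
\sum_{S\in\cF(M)}\int_{n\Pi_S}\hat g_S(H^L)\dd H .
\end{equation}

Let $\Pi'$ be the projection of $\Pi$ to $\fa_L$. The faces above its vertices are the $\Pi_S$ with $S\in\cP(L)$. The projection of such a face to $\fa_M^L$ has a point in every open chamber, so it contains an open ball $D$ about $0$. By convexity,
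$$ \Pi\cap(\fa_L\times D)=\Pi'\times D . $$
A linear form whose maximum on $\Pi$ is attained in this set must vanish on $\fa_M^L$. Hence $\Pi_S$ meets this set only if $S\in\cF(L)$. The intersection is then $\Pi'_S\times D$, where $\Pi'_S$ is a face of $\Pi'$ of dimension $\dim\fa_L^S$.

The points of $n\Pi_S$ with $H^L\notin nD$ contribute $o(1)$, because $\hat g_S$ decreases rapidly. By Fourier inversion, \eqref{eq:faces} equals
$$ \sum_{S\in\cF(L)}n^{\dim\fa_L^S}\vol(\Pi'_S)\,g_S(0)+o(1). $$
The constant term of this polynomial is $\sum_{S\in\cP(L)}g_S(0)$, which by \eqref{eq:split} is the integral in the statement. Two polynomials whose difference tends to $0$ along the positive integers are equal, and the theorem follows.
\end{proof}

\section{Absolute convergence}\label{sec:conv}
\paragraph{A majorization for intertwining operators}
Let $M\in\cL(M_0)$, and let $\alpha$ be a reduced root of $A_M$. If $Q,Q'\in\cP(M)$ are adjacent along $\pm\alpha$, then $M_{Q'|Q}(\lambda)$ depends only on $z=\ang{\lambda,\alpha^\vee}$. For $z\in i\R$, let $m_\alpha(z)$ be the largest of the norms $\|\frac{\mathrm d}{\mathrm dz}M_{Q'|Q}\|$ over these pairs. The following is the argument of \cite[Lemma 8.4]{Eis2}, applied to the operator itself instead of its normalizing factor.

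\begin{lemma}\label{lem:rank1}
For some $k$, the function $m_\alpha(z)(1+|z|)^{-2k}$ is integrable on $i\R$.
\end{lemma}
\begin{proof}
The operator $M_{Q'|Q}$ is induced from the Levi subgroup generated by $M$ and $\pm\alpha$. Only finitely many cuspidal data and types for that subgroup are involved. We may therefore assume that $\dim\fa_M=1$, that $Q=P$ is standard, and that $Q'=\bar P$.

In this case $\cM_M(P,\lambda)$ is a nonzero constant times $M_{\bar P|P}^{-1}\frac{\mathrm d}{\mathrm dz}M_{\bar P|P}$. By \eqref{eq:omega2} and unitarity,
$$ \omega^{T_n}(\lambda)=\cM_M(P,\lambda)+O(n)\qquad\text{uniformly for }\|\lambda\|\ge1 . $$
Apply $q_{\lambda,\lambda}(\sigma)$ from Theorem~\ref{thm:ip}, and call its degree $\ell$. Its coefficients are bounded, and $|q_{\lambda,\lambda}(1)|\ge(1-r)^\ell$. We obtain
$$ \|\cM_M(P,\lambda)\|\le C\Bigl(1+\sum_{n=1}^{\ell+1}\|\Omega^{T_n}(\lambda)\|\Bigr)\qquad(\|\lambda\|\ge1). $$
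Lemma~\ref{lem:temp} completes the proof.
\end{proof}

\begin{lemma}[cf. \cite{FL}]\label{lem:euler}
For $L\in\cL(M)$, $P\in\cP(M)$ and $\lambda\in i\fa_M^*$,
$$ \|\cM_L(P,\lambda)\|\le C\sum_{\mathbf b}\prod_{\alpha\in\mathbf b}m_\alpha(\ang{\lambda,\alpha^\vee}), $$
where $\mathbf b$ runs over the sets of reduced roots of $A_M$ whose coroots project to a basis of $\fa_L$.
\end{lemma}
\begin{proof}
For $R\in\cF(L)$ and $P\in\cP(M)$ with $P\subset R$, consider the smooth function
$$ \Psi(\Lambda)=\sum_{S\in\cP(L),\ S\subset R}\cM_S(P,\lambda,\Lambda)\,\theta_S^R(\Lambda)^{-1} $$
on $i(\fa_L^R)^*$, and put $\cM_L^R(P,\lambda)=\Psi(0)$. We prove the bound for $\cM_L^R$, with bases of $\fa_L^R$, by induction on $k=\dim\fa_L^R$. For $k=0$ the operator is the identity.

Let $\mathsf E$ be the Euler vector field. Then $\mathsf E\Psi(0)=0$, and $\theta_S^R$ is homogeneous of degree $k$. Therefore
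$$ k\,\Psi(0)=\lim_{\Lambda\to0}\sum_S(\mathsf E\cM_S)(P,\lambda,\Lambda)\,\theta_S^R(\Lambda)^{-1}. $$
In the term of index $S$, write $\mathsf E=\sum_{\beta\in\Delta_S^R}\ang{\Lambda,\beta^\vee}\partial_{\varpi_\beta}$. The roots $\beta$ correspond to the parabolic subgroups $R'\supset S$ that are maximal in $R$. We have
$$ \ang{\Lambda,\beta^\vee}\,\theta_S^R(\Lambda)^{-1}\,\varpi_\beta=\theta_S^{R'}(\Lambda)^{-1}\,e_{R'}, $$
where $e_{R'}$ is the positive unit vector of the line $(\fa_{R'}^R)^*$. For each $R'$ choose $P'\in\cP(M)$ contained in it. Then
$$ \cM_S(P,\lambda,\Lambda)=M_{P'|P}(\lambda)^{-1}\,\cM_S(P',\lambda,\Lambda)\,M_{P'|P}(\lambda+\Lambda), $$
and for $S\subset R'$ the middle factor is constant in the direction $e_{R'}$. Grouping the terms by $R'$ gives
$$ k\,\cM_L^R(P,\lambda)=\sum_{R'}M_{P'|P}(\lambda)^{-1}\,\cM_L^{R'}(P',\lambda)\,\partial_{e_{R'}}M_{P'|P}(\lambda). $$
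Factor $M_{P'|P}$ into unitary operators between adjacent parabolic subgroups contained in $R$. This bounds its derivative by $C\sum m_\alpha(\ang{\lambda,\alpha^\vee})$, the sum being over the roots of $M_R$ with $\ang{e_{R'},\alpha^\vee}\neq0$. The projection of any such $\alpha^\vee$ completes a basis of $\fa_L^{R'}$ to a basis of $\fa_L^R$.
\end{proof}

\paragraph{The fine spectral expansion}
We can now remove the cutoff.

\begin{theorem}[Arthur, Li]\label{thm:main}
Let $f\in C_c^\infty(\tilde G^1)$ be $\tilde K$-finite, and let $\chi$ be a cuspidal datum. Then \eqref{eq:main} holds. It has finitely many nonzero terms, and its integrals converge absolutely. Each trace is independent of $P\in\cP(M)$, so it may also be averaged over $P$. If $P$ is contained in a member of $\cP(L)$, the operator $M_{P|P}(s,\lambda)$ in it equals $M_{P|P}(s,0)$.
\end{theorem}
\begin{proof}
Finiteness follows from (S1). Each trace is at most $\dim V_P\cdot\|\cM_L(P,\lambda)\|\,\|\cI_P(\lambda,f)\|$ in absolute value, and the last factor decreases rapidly. For each $\mathbf b$ in Lemma~\ref{lem:euler}, the $\ang{\lambda,\alpha^\vee}$ with $\alpha\in\mathbf b$ are linear coordinates on $i\fa_L^*$. Absolute convergence thus follows from Lemma~\ref{lem:rank1}.

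By Theorem~\ref{thm:wave} and dominated convergence, $J_\chi(f)$ is the expression in Theorem~\ref{thm:explicit} with $B$ replaced by $1$. It remains to rearrange the sum.

Let $w\in W_0^G$ and $P'\in\cP(wMw^{-1})$, and put $A(\lambda)=M_{P'|P}(w,\lambda)$. By (S2) and \eqref{eq:T0},
$$ \cM_{wQ}(P',w\lambda,w\Lambda)=e^{\ang{\Lambda,T_0-w^{-1}T_0}}A(\lambda)\,\cM_Q(P,\lambda,\Lambda)\,A(\lambda+\Lambda)^{-1}. $$
The outer factors do not depend on $Q$, so $A(\lambda)$ conjugates $\cM_L(P,\lambda)$ into $\cM_{wL}(P',w\lambda)$. It conjugates $\cI_P(\lambda,f)_{\chi,\pi}$ into $\cI_{P'}(w\lambda,f)_{\chi,w\pi}$. When $s\lambda=\lambda$, it also conjugates $M_{P|P}(s,\lambda)$ into $M_{P'|P'}(wsw^{-1},w\lambda)$. So the traces are independent of $P$ and invariant under $W_0^G$.

Each standard $P$ has $|W_0^G|/|W_0^M|$ conjugates in $\cF(M_0)$. We may therefore replace $\sum_{P\supset P_0}|\cP(M)|^{-1}$ by $\sum_{M\in\cL(M_0)}|W_0^M||W_0^G|^{-1}$. Decomposing $\cI_P(\lambda,f)$ according to $\pi$ gives \eqref{eq:main}. The last assertion holds because $M_{P|P}(s,\lambda)$ is then induced from $\tilde L$.
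\end{proof}

\begin{remark}\label{rem:s}
The proof in \cite{Li3} arrives at $M_{P|P}(s,\lambda)$ and then sets $\lambda=0$ in it for every $P$. We do not assert \eqref{eq:main} with this substitution for the remaining $P$, because the operator can depend on $\lambda\in i\fa_L^*$.

For an example, take $m=1$ and $G=\mathrm{Sp}_4$, with simple roots $e_1-e_2$ and $2e_2$. Let $P$ be the Borel subgroup and $s$ the reflection in $2e_1$, so that $\fa_L^*=\R e_2$. Let $\pi=\varepsilon\otimes1$, with $\varepsilon$ a nontrivial quadratic character. On $\cA^2(P)_\pi$, the operator $M_{P|P}(s,\lambda)$ commutes with $\cI_P(\lambda)$. It is not scalar, since it is conjugate to an operator induced from the nonscalar one attached to $\varepsilon$ on $\mathrm{SL}_2$ \cite{LL}.

If it were constant in $\lambda$, it would commute with every $\cI_P(\lambda,g)\cI_P(0,g)^{-1}$, that is, with multiplication by the functions $e^{\ang{\lambda,H_P(xg)-H_P(x)}}$. These separate the points of $P(\A)\backslash G(\A)$, because $e_2$ extends to a character of no larger parabolic subgroup. The operator would then be a multiplication operator commuting with $G(\A)$, hence a scalar.
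\end{remark}

\end{document}
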